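\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Lav}{\mathrm{Lav}}
\newcommand{\NR}{\mathrm{NR}}
\newcommand{\Refl}{\mathrm{Refl}}
\newcommand{\bb}{\mathbb}
\newcommand{\res}{\restriction}

\begin{document}

\title{Hyperstationary successor cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of ordinals is $2$-stationary in a regular uncountable cardinal $\lambda$ if every stationary subset of $\lambda$ reflects at one of its points. The cardinal $\lambda$ is $3$-stationary if its stationary subsets and its $2$-stationary subsets all reflect. From supercompact cardinals, we obtain a model of GCH in which $\aleph_{\omega\cdot 2+1}$ is $3$-stationary. No smaller cardinal can have this property. We also prove in ZFC that no cardinal below $\aleph_{\omega^2}$ is $4$-stationary. Thus $\aleph_{\omega\cdot n+1}$ can be $(n+1)$-stationary exactly when $n\leq 2$.
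\end{abstract}

\maketitle

\section{Introduction}

When every stationary subset of a cardinal reflects, the reflection points give rise to a new notion of largeness, and one can ask whether the sets that are large in this sense reflect in turn. Repeating this step produces the hierarchy of $n$-stationary, or hyperstationary, sets. In this paper we determine how far this hierarchy can extend at the cardinals below $\aleph_{\omega^2}$. We first fix notation and recall what is known.

We follow \cite{jech} for standard terminology. The set of ordinals below $\lambda$ of cofinality $\theta$ is $S^\lambda_\theta$, and $S^\lambda_{<\theta}$, $S^\lambda_{\geq\theta}$ have the analogous meanings. A set $T$ \emph{reflects at} $\beta$ if $\cf(\beta)>\omega$ and $T\cap\beta$ is stationary in $\beta$. We write $\Refl(\lambda)$ if every stationary subset of $\lambda$ reflects at some $\beta<\lambda$. A poset is \emph{$\theta$-distributive} if it adds no sequences of ordinals of length less than $\theta$. For $T\subseteq\lambda$, $CU(T)$ is the poset of closed, bounded subsets of $\lambda$ that miss $T$, ordered by end-extension.

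\begin{definition}
Let $A$ be a set of ordinals and $\alpha>0$ a limit ordinal.
\begin{enumerate}
\item $A$ is \emph{$0$-stationary in $\alpha$} if $A\cap\alpha$ is unbounded in $\alpha$.
\item For $0<n<\omega$, $A$ is \emph{$n$-stationary in $\alpha$} if, whenever $m<n$ and $S$ is $m$-stationary in $\alpha$, there is $\beta\in A\cap\alpha$ such that $S$ is $m$-stationary in $\beta$.
\item $\alpha$ is \emph{$n$-stationary} if it is $n$-stationary in itself.
\end{enumerate}
\end{definition}

So $1$-stationarity is ordinary stationarity in an ordinal of uncountable cofinality, and a regular uncountable $\lambda$ is $2$-stationary iff $\Refl(\lambda)$ holds. Bagaria, Magidor and Sakai \cite{bms} proved that, in $L$, a regular cardinal is $(n+1)$-stationary iff it is $\Pi^1_n$-indescribable. Bagaria, Magidor and Mancilla \cite{bmm} showed that the first property has lower consistency strength than the second. Benhamou and Zhang \cite{bz} constructed an inaccessible cardinal that is $n$-stationary for all $n$ but is not weakly compact. For a related topological hierarchy see \cite{bagaria}, and for recent work on a two-cardinal version see \cite{st}. At successor cardinals, the basic result is the following.

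\begin{theorem}[Magidor \cite{magidor}]
If there are infinitely many supercompact cardinals, then $\aleph_{\omega+1}$ is $2$-stationary in some forcing extension.
\end{theorem}

To our knowledge, it has been open whether any successor cardinal can be $3$-stationary. The first candidate for an $(n+1)$-stationary cardinal is $\aleph_{\omega\cdot n+1}$. As we recall them, the closing questions of \cite{bz} ask whether this bound can be attained, and whether a successor cardinal can be $n$-stationary for all $n$; we have not checked their exact wording. We settle the first of these problems for every $n$. The second remains open.

\begin{theorem}\label{summary}
\begin{enumerate}
\item If ZFC is consistent with a sequence of supercompact cardinals of order type $\omega\cdot 2$, then it is consistent that GCH holds and $\aleph_{\omega\cdot 2+1}$ is $3$-stationary.
\item No cardinal below $\aleph_{\omega\cdot 2+1}$ is $3$-stationary, and no cardinal below $\aleph_{\omega^2+1}$ is $4$-stationary.
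\end{enumerate}
\end{theorem}

Our construction grows out of Lambie-Hanson's paper \cite{lh} on \emph{bounded stationary reflection}, first studied in \cite{clh}. This is the situation in which $\Refl(\mu^+)$ holds for a singular $\mu$, but some stationary set reflects only at cofinalities bounded below $\mu$. The method of \cite{lh} is to add a stationary set with restricted reflection, keeping in reserve a forcing that destroys it and restores closure. One then iteratively destroys stationary sets that would not survive the reserve forcing, and the whole composite still has a dense closed subset.

We apply this idea one level higher. For each set $A$ that is $2$-stationary at no point, we add a stationary set that does not reflect in $A$. We keep in reserve a family of forcings, with one member sparing each of the added sets. The main new point is that stationary reflection holds even when one of these sets is spared. Here the failure of $A$ to reflect is itself what supplies ordinals outside $A$ at which conditions can be closed off. Iterated club shooting against non-reflecting sets goes back to Harrington and Shelah \cite{hs}. Related iterations at inaccessible cardinals appear in \cite{bmm}, and families of threading forcings are used in \cite{hlh}.

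Section \ref{prelim} collects facts about hyperstationarity, approachability, and lifting embeddings. In Section \ref{namesect}, we force a reflection principle for names at $\aleph_{\omega+1}$. Section \ref{mainsect} contains the main construction, and Section \ref{zfcsect} proves the ZFC limitations.

\section{Hyperstationarity and forcing preliminaries}\label{prelim}

\begin{lemma}\label{invariance}
Let $n\geq 1$, let $\gamma$ be a limit ordinal, and let $e:\gamma\to\alpha$ be increasing, continuous, and cofinal. Then $A$ is $n$-stationary in $\alpha$ iff $e^{-1}[A]$ is $n$-stationary in $\gamma$.
\end{lemma}

\begin{proof}
The case $n=1$ is familiar. We proceed by induction, and need only consider $m$-stationary test sets for $1\leq m<n$. Suppose that $A$ is $n$-stationary in $\alpha$ and $S\subseteq\gamma$ is $m$-stationary in $\gamma$. Then $e[S]$ is $m$-stationary in $\alpha$, and hence in some $\beta\in A\cap\alpha$. We have $\beta=e(i)$ for a limit $i<\gamma$, and the induction hypothesis for $e\res i$ shows that $S$ is $m$-stationary in $i$. For the converse, given $S$ that is $m$-stationary in $\alpha$, reflect $e^{-1}[S]$ to some $i\in e^{-1}[A]$ and apply the hypothesis to $e\res i$.
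\end{proof}

In particular, for $n\geq1$, $n$-stationarity is unaffected by changing a set off a club, and $\alpha$ is $n$-stationary iff $\cf(\alpha)$ is. It is also absolute to $\cf(\alpha)^+$-distributive extensions. If $\cf(\alpha)>\omega$, then $A$ is $2$-stationary in $\alpha$ iff every stationary subset of $\alpha$ reflects at a point of $A\cap\alpha$.

\begin{definition}
Let $\bb{P}$ be a poset and $\theta$ a regular uncountable cardinal.
\begin{enumerate}
\item In the game $G_\theta(\bb{P})$, two players build a decreasing $\theta$-sequence of conditions. Player II opens with the trivial condition and moves at all even stages, including limits. She wins if she is always able to move. $\bb{P}$ is \emph{$\theta$-strategically closed} if she has a winning strategy.
\item Given such a strategy, $\hat{\bb{P}}$ is the tree of partial runs that follow it and end with a move of II, ordered by extension. The last move of $t\in\hat{\bb{P}}$ is denoted $\ell(t)$.
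\item If $G$ is $\bb{P}$-generic, the \emph{thread forcing} for $G$ is $\{t\in\hat{\bb{P}}\mid \ell(t)\in G\}$.
\end{enumerate}
\end{definition}

The tree $\hat{\bb{P}}$ is $\theta$-directed closed, and $\ell$ is a projection. Hence $\bb{P}$ followed by its thread forcing is equivalent to a $\theta$-directed closed poset. We will freely use the fact that $\theta$-strategic closure and $\theta$-directed closure persist to $\theta$-distributive extensions, and that both are preserved by iterations with supports of size less than $\theta$ (see \cite{cummings}).

Let $\lambda$ be regular and let $\vec{a}=\langle a_\alpha\mid\alpha<\lambda\rangle$ be a sequence of bounded subsets of $\lambda$. A limit ordinal $\gamma<\lambda$ is \emph{approachable} if it has an unbounded subset of order type $\cf(\gamma)$ whose proper initial segments all lie in $\{a_\alpha\mid\alpha<\gamma\}$. A set $T$ is in $I[\lambda]$ if, for some $\vec{a}$, all but non-stationarily many points of $T$ are approachable. The next two lemmas are versions of results of Shelah (see \cite{eisworth}).

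\begin{lemma}\label{preserve}
Let $\theta<\lambda$ be regular and uncountable. If $T\subseteq S^\lambda_{<\theta}$ is stationary and $T\in I[\lambda]$, then $T$ is stationary in every $\theta$-strategically closed extension.
\end{lemma}

\begin{proof}
Let $p$ force that $\dot{C}$ is a club. For large $\chi$, choose $X\prec(H(\chi),\in,\vartriangleleft)$ containing $p$, $\dot{C}$, the poset, the strategy, and $\vec{a}$, such that $\gamma=X\cap\lambda$ is an approachable point of $T$. Let $\langle\gamma_i\mid i<\cf(\gamma)\rangle$ enumerate a witness to approachability. Let II follow her strategy, and at his $i$-th turn let I play the $\vartriangleleft$-least legal condition below $p$ that forces a specific ordinal above $\gamma_i$ into $\dot{C}$. Proper initial segments of this run belong to $X$, so these ordinals are below $\gamma$. The move of II at stage $\cf(\gamma)$ forces $\gamma\in\dot{C}$.
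\end{proof}

Assume GCH, let $\mu$ be singular, and let $\vec{a}$ enumerate all bounded subsets of $\mu^+$. Let $\bb{A}(\mu^+)$ consist of the closed, bounded subsets of $\mu^+$ whose limit points are all approachable, ordered by end-extension.

\begin{lemma}\label{aplemma}
For every regular uncountable $\kappa<\mu$, II has a winning strategy in $G_\kappa(\bb{A}(\mu^+))$ whose thread forcing is $\kappa$-closed. Consequently, $\bb{A}(\mu^+)$ is $\mu^+$-distributive and forces $\mu^+\in I[\mu^+]$.
\end{lemma}

\begin{proof}
At successor stages, II adds a point larger than an index for each subset of the set of maxima of the earlier moves. At limit stages she adds the supremum to the union, and this supremum is approachable. If all earlier moves are initial segments of the generic club, so is her limit move. This gives the closure of the thread forcing.
\end{proof}

Now let $\theta$ be regular and uncountable, let $\kappa>\theta$ be supercompact, and let $f$ be a Laver function for $\kappa$ \cite{laver}. Let $\Gamma$ be either the class of $\theta$-strategically closed posets or the class of $\theta$-directed closed posets. Consider the iteration of length $\kappa$, with supports of size less than $\theta$, that uses $f(\alpha)$ at stage $\alpha$ if $f(\alpha)$ names a member of $\Gamma$, and is trivial there otherwise. We call it $\Lav^s(\theta,\kappa)$ in the first case and $\Lav^d(\theta,\kappa)$ in the second. It belongs to $\Gamma$, has size $\kappa$, and is $\kappa$-c.c. Since $f(\alpha)$ names $\mathrm{Coll}(\theta,\alpha)$ for unboundedly many $\alpha$, it forces $\kappa=\theta^+$.

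\begin{lemma}\label{lift}
Let $G$ be generic for one of these two iterations, and let $N$ be a $\kappa$-directed closed extension of $V[G]$. Let $Y$ be generic over $N$ for a poset $\bb{X}\in\Gamma^N$, and let $\chi$ be an ordinal. Then there is $j:V\to M_0$ in $V$ with critical point $\kappa$, $j(\kappa)>\chi$, and $j\res\chi\in M_0$, such that, in a $\theta$-strategically closed extension of $N[Y]$, $j$ lifts to $j:N\to M$ with $Y\in M$.
\end{lemma}

\begin{proof}
Let $\bb{L}$ be the iteration, and write $N=V[G][E]$ with $E$ generic for $\bb{E}$. We may assume that the closure properties of $\dot{\bb{E}}$ and $\dot{\bb{X}}$ are forced by the trivial condition, and that $\chi$ is a cardinal much larger than these names. Choose a $\chi$-supercompactness embedding $j:V\to M_0$ with $j(f)(\kappa)=\dot{\bb{E}}*\dot{\bb{X}}$. Then $j(\bb{L})\cong\bb{L}*\dot{\bb{E}}*\dot{\bb{X}}*\dot{\bb{Z}}$, where $\dot{\bb{Z}}$ is forced to be in $\Gamma$. Force with $\bb{Z}$ over $N[Y]$ and lift $j$ to $j:V[G]\to M_1=M_0[G*E*Y*Z]$.

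In $M_1$, the set $j[E]$ is directed and has size less than $j(\kappa)$, so it has a lower bound in $j(\bb{E})$. Force below this bound and lift $j$ to $N$. None of these forcings adds sequences of ordinals of length less than $\theta$, and $M_0$ contains all such sequences from $V$. Hence $\bb{Z}*j(\dot{\bb{E}})$ is $\theta$-strategically closed in $N[Y]$.
\end{proof}

In this situation, suppose that $\lambda\leq\chi$ has cofinality at least $\kappa$ in $N$, and let $\delta=\sup j[\lambda]$. Then $\delta<j(\lambda)$, and $j$ is continuous at points of cofinality less than $\theta$. So if $T\subseteq S^\lambda_{<\theta}$ is stationary in the model in which $j$ is defined, then $j[T]$ is stationary in $\delta$.

\section{Reflecting names for stationary sets}\label{namesect}

If $\dot{T}$ is an $\bb{X}$-name for a set of ordinals and $g\subseteq\bb{X}$, let $\dot{T}^g$ be the set of $\alpha$ such that some $y\in g$ forces $\alpha\in\dot{T}$.

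\begin{definition}
For a regular cardinal $\rho$, $\NR(\rho)$ is the following statement. Suppose that:
\begin{itemize}
\item $\bb{X}$ is a $\rho$-strategically closed poset of size at most $\rho$;
\item $h:\bb{X}\to\rho$, and $\{y\mid h(y)>\alpha\}$ is dense for all $\alpha<\rho$;
\item $S\subseteq\rho$ is stationary, and $x\in\bb{X}$ forces that $\dot{T}\subseteq\rho$ is stationary.
\end{itemize}
Then there are $\beta<\rho$ and a directed $g\subseteq\bb{X}$ of size less than $\rho$ such that $x\in g$, $h[g]$ is an unbounded subset of $\beta$, and both $S$ and $\dot{T}^g$ reflect at $\beta$.
\end{definition}

The set $g$ is not required to have a lower bound. Under GCH, $\NR(\rho)$ depends only on $H(\rho^+)$.

\begin{theorem}\label{nrthm}
Assume GCH. Let $\langle\kappa_n\mid 0<n<\omega\rangle$ be an increasing sequence of supercompact cardinals with supremum $\nu$, and let $\rho=\nu^+$. There is an extension $V_0$, by a poset of size $\rho$, such that GCH and $\rho=\aleph_{\omega+1}$ hold in $V_0$, and $\NR(\rho)$ holds in every $\rho$-directed closed extension of $V_0$.
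\end{theorem}

\begin{proof}
Let $\kappa_0=\omega$ and $\theta_n=\kappa_n^+$. Let $\langle\bb{L}_n,\dot{\bb{Q}}_n\mid n<\omega\rangle$ be the full support iteration in which $\dot{\bb{Q}}_n$ names $\Lav^s(\theta_n,\kappa_{n+1})$. Let $G$ be generic for its limit, and let $G_n$ be the induced $\bb{L}_n$-generic filter. Each $\bb{L}_n$ has size at most $\kappa_n$, and the tail $\bb{L}_{n,\omega}$ is $\theta_n$-strategically closed. It follows in the usual way that, in $V[G]$, the infinite cardinals below $\nu$ are the $\kappa_n$ and the $\theta_n$, that $\rho=\aleph_{\omega+1}$, and that GCH holds.

Fix in $V[G_k]$ a winning strategy for II in $G_{\theta_k}(\bb{Q}_k)$, and let $\bb{T}_k\in V[G_{k+1}]$ be the resulting thread forcing. It has size $\kappa_{k+1}$. It is separative, since each of its nodes has at least two immediate successors. In $V[G]$, let $\bb{T}^n$ be the full support product $\prod_{k\geq n}\bb{T}_k$.

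\begin{lemma}\label{threadclosed}
In $V[G_n]$, $\bb{L}_{n,\omega}*\dot{\bb{T}}^n$ has a dense $\theta_n$-directed closed subset.
\end{lemma}

\begin{proof}
Consider the conditions $(p,\langle\dot{t}_k\mid k\geq n\rangle)$ such that each $\dot{t}_k$ is an $\bb{L}_{n,k}$-name for an element of $\hat{\bb{Q}}_k$ and $p\res k\Vdash p(k)=\ell(\dot{t}_k)$. A directed family of fewer than $\theta_n$ such conditions has a lower bound of the same form, built by recursion on $k$ from the closure of $\hat{\bb{Q}}_k$.

For density, let $(p,\dot{t})$ be arbitrary. No $\omega$-sequences are added, so after extending $p$ we have $\bb{L}_{n,k}$-names $\dot{t}_k$ for elements of $\hat{\bb{Q}}_k$ such that $p\Vdash\dot{t}(k)=\dot{t}_k$ for all $k\geq n$. Then $p\res k$ forces that $p(k)$ and $\ell(\dot{t}_k)$ are compatible. Let $\dot{s}_k$ name the run obtained from $\dot{t}_k$ when I plays a common extension and II answers. The sequence $\langle\dot{s}_k\mid k\geq n\rangle$, with its last moves, gives the required extension.
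\end{proof}

Let $V'$ be an extension of $V[G]$ by $\bb{A}(\rho)$. By Lemma \ref{threadclosed}, $\bb{T}^n$ is $\theta_n$-distributive in $V[G]$. After forcing with it, $\bb{A}(\rho)$ is still $\theta_n$-strategically closed, so $\bb{T}^n$ is $\theta_n$-distributive in $V'$.

Write $s\leq^*t$ if $s(k)\leq t(k)$ for all but finitely many $k$, and let $\bb{K}=(\bb{T}^0,\leq^*)$. Padding with trivial conditions gives a projection from $\bb{T}^n$ to $\bb{K}$ for each $n$, so $\bb{K}$ is $\rho$-distributive. Let $K$ be $\bb{K}$-generic over $V'$ and let $V_0=V'[K]$. Let $\bb{R}_n=\bb{T}^n\cap K$, ordered coordinatewise, be the quotient forcing. The next lemma adapts an argument of Magidor and Shelah \cite{ms}.

\begin{lemma}\label{cc}
$\bb{R}_n$ is $\rho$-c.c.\ in every $\rho$-strategically closed extension of $V_0$.
\end{lemma}

\begin{proof}
A run of length $\rho$ can decide all the members of an antichain of size $\rho$, so it suffices to work in $V_0$. Let $\dot{\mathcal{A}}$ be a $\bb{K}$-name for a maximal antichain of $\bb{R}_n$. In $V'$, the set
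\[
D=\{t\in\bb{T}^n\mid\text{for some } s\geq t,\ t\Vdash_{\bb{K}} s\in\dot{\mathcal{A}}\}
\]
is dense and open in $\bb{T}^n$. For $m\geq n$ and $x\in\prod_{n\leq k<m}\bb{T}_k$, let $D_x$ be the set of $y\in\bb{T}^m$ such that either $x^\frown y\in D$ or no $y'\leq y$ has $x^\frown y'\in D$. For a given $m$, these are at most $\kappa_m$ dense open sets, so their intersection is dense. Meet these intersections successively, changing only coordinates $\geq m$ at step $m$. This shows that densely many $t\in\bb{T}^n$ satisfy $t\res[m,\omega)\in D_x$ for all $m$ and $x$. Fix such a $t$ in $K$, and write $t_x=x^\frown t\res[m,\omega)$.

Let $s\in\mathcal{A}$. By genericity, there is $s'\in D\cap K$ with $s'\leq s$ and $s'\leq^*t$. Write $s'=x^\frown y$ with $y\leq t\res[m,\omega)$. Then $t_x\in D\cap K$, so $t_x$ extends a member of $\mathcal{A}$. As $s'\leq t_x$, that member is $s$. There are only $\nu$ possibilities for $x$, so $|\mathcal{A}|\leq\nu$.
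\end{proof}

Now let $N=V_0[C]$ be a $\rho$-directed closed extension, and fix $\bb{X},h,S,x,\dot{T}\in N$ as in $\NR(\rho)$. Assume that the underlying set of $\bb{X}$ is a subset of $\rho$. Let $Y$ be $\bb{X}$-generic over $N$ with $x\in Y$, and let $T$ be the value of $\dot{T}$. Choose $n$ so that, with $\theta=\theta_n$, the set $S'=S\cap S^\rho_{<\theta}$ is stationary in $N$ and $T'=T\cap S^\rho_{<\theta}$ is stationary in $N[Y]$. By Lemma \ref{preserve}, $S'$ is stationary in $N[Y]$ too.

Let $\kappa=\kappa_{n+1}$, and let $\bb{B}$ be the $\kappa$-closed thread forcing for the $\bb{A}(\rho)$-generic filter given by Lemma \ref{aplemma}. Let $R\times B$ be $\bb{R}_{n+1}\times\bb{B}$-generic over $N[Y]$, and let $N'=N[R][B]$. By the product lemma, $N'$ is obtained from $V[G_{n+1}]$ by forcing first with $\bb{L}_{n+1,\omega}*\dot{\bb{T}}^{n+1}$, then with $\bb{A}(\rho)*\dot{\bb{B}}$, and finally adding $C$. Each step is equivalent to a $\kappa$-directed closed forcing. In particular, $\bb{X}$ is $\theta$-strategically closed in $N'$.

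Apply Lemma \ref{lift} over $V[G_n]$, with $\chi=\rho$. We obtain $j:N'\to M$ with $Y\in M$, defined in a $\theta$-strategically closed extension $N^*$ of $N'[Y]$. By Lemma \ref{cc}, in $N[Y][R]$ the cardinal $\rho$ is regular and $S',T'$ are stationary. These sets are still in $I[\rho]$, and $N^*$ is a $\theta$-strategically closed extension of $N[Y][R]$. By Lemma \ref{preserve}, they are stationary in $N^*$.

Let $\delta=\sup j[\rho]$. In $M$, the set $j[Y]$ is a directed subset of $j(\bb{X})$ of size less than $j(\kappa)$. It contains $j(x)$, and its image under $j(h)$ is an unbounded subset of $\delta$. Moreover, $j[S']\subseteq j(S)$ and $j[T']\subseteq j(\dot{T})^{j[Y]}$ are stationary in $\delta$. By elementarity, $N'$ contains $\beta$ and $g$ as required by $\NR(\rho)$, with $|g|<\kappa$. Then $g\in N$, and the required properties are downward absolute to $N$.
\end{proof}

\section{A $3$-stationary successor cardinal}\label{mainsect}

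We now prove the main theorem. Part (1) of Theorem \ref{summary} is the case $\epsilon=\omega$, since GCH can be forced first while preserving the supercompact cardinals.

\begin{theorem}\label{main}
Assume GCH. Let $\epsilon>0$ be a countable limit ordinal, and suppose that there is an increasing sequence of supercompact cardinals of order type $\omega+\epsilon$. Then there is a forcing extension satisfying GCH in which, for $\lambda=\aleph_{\omega+\epsilon+1}$:
\begin{enumerate}
\item $\Refl(\lambda)$ holds.
\item Every set that is $2$-stationary in $\lambda$ is $2$-stationary in some $\alpha<\lambda$ of cofinality $\aleph_{\omega+1}$.
\end{enumerate}
In particular, $\lambda$ is $3$-stationary.
\end{theorem}

\begin{proof}
Use the first $\omega$ supercompact cardinals to obtain $V_0$ and $\rho$ as in Theorem \ref{nrthm}. Let $\rho_0=\rho$, let $\langle\rho_{i+1}\mid i<\epsilon\rangle$ list the remaining supercompact cardinals, and let $\rho_i=(\sup_{k<i}\rho_k)^+$ for limit $i<\epsilon$. Let $\lambda=(\sup_{i<\epsilon}\rho_i)^+$. Over $V_0$, iterate $\Lav^d(\rho_i,\rho_{i+1})$ for $i<\epsilon$ with full support, and then force with $\bb{A}(\lambda)$. Call the resulting model $V_1$. It satisfies GCH, $\lambda=\aleph_{\omega+\epsilon+1}$, and $\lambda\in I[\lambda]$.

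\begin{lemma}\label{base}
Let $N$ be a $\lambda$-directed closed extension of $V_1$.
\begin{enumerate}
\item $\NR(\rho)$ holds in $N$.
\item For each $i<\epsilon$, in some $\rho_i$-strategically closed extension of $N$ there is an elementary $j:N\to M$ with critical point $\rho_{i+1}$, such that $j(\rho_{i+1})>\lambda$ and $j\res\lambda\in M$.
\item $\Refl(\lambda)$ holds in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause (1) holds after forcing with $\Lav^d(\rho,\rho_1)$, and the later forcing does not change $H(\rho^+)$. For (2), force over $N$ with the $\rho_{i+1}$-closed thread forcing for the $\bb{A}(\lambda)$-generic filter. The result is a $\rho_{i+1}$-directed closed extension of the model obtained just after $\Lav^d(\rho_i,\rho_{i+1})$. Apply Lemma \ref{lift} with $\bb{X}$ trivial, and restrict the embedding to $N$.

For (3), we may assume that the given stationary set $T$ is contained in $S^\lambda_{<\rho_i}$ for some $i$. Take $j$ as in (2). By Lemma \ref{preserve}, $j(T)$ reflects at $\sup j[\lambda]$, so $T$ reflects.
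\end{proof}

Call $A\subseteq\lambda$ \emph{thin} if $S^\lambda_{\geq\rho}\subseteq A$ and $A$ is not $2$-stationary in any $\alpha\in S^\lambda_\rho$. Thinness is absolute to $\lambda$-distributive extensions. The set $S^\lambda_{\geq\rho}$ is non-stationary in every $\alpha\in S^\lambda_\rho$, so it is thin. For thin $A$, let $\bb{S}(A)$ be the set of functions $s:\gamma+1\to 2$, with $\gamma<\lambda$, such that $s^{-1}\{1\}\subseteq S^\lambda_\omega$ and $s^{-1}\{1\}$ reflects at no point of $A$. We order it by extension, and call $\gamma$ the \emph{top} of $s$. The top of a nonempty closed, bounded set is its maximum.

Working in $V_1$, we define posets $\bb{P}_\eta$ for $\eta\leq\lambda^+$, together with $\bb{P}_\xi$-names $\dot{\bb{Q}}_\xi$.
\begin{itemize}
\item If $\xi$ is even, then $\dot{\bb{Q}}_\xi$ names $\bb{S}(\dot{A}_\xi)$, where $\dot{A}_\xi$ is forced to be thin. We write $S_\xi$ for the subset of $\lambda$ added at this stage.
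\item If $\xi$ is odd, then $\dot{\bb{Q}}_\xi$ names $CU(\dot{T}_\xi)$, where $\dot{T}_\xi\subseteq\lambda$ is forced to reflect at no point below $\lambda$.
\item A condition in $\bb{P}_\eta$ is a function $p\in V_1$ with $\dom(p)\in[\eta]^{<\lambda}$ such that, for all $\xi\in\dom(p)$, $p\res\xi\in\bb{P}_\xi$ and $p\res\xi$ forces that $p(\xi)\in\dot{\bb{Q}}_\xi$. Here $p(\xi)$ is an actual bounded set or function rather than a name. The order is coordinatewise end-extension.
\end{itemize}
For $\eta<\lambda^+$ we have $|\bb{P}_\eta|\leq\lambda$. Two conditions that agree on their common domain are compatible, so $\bb{P}=\bb{P}_{\lambda^+}$ is $\lambda^+$-c.c. By bookkeeping, we arrange that each nice $\bb{P}$-name $\dot{X}$ for a subset of $\lambda$ is treated at an even stage and at an odd stage $\xi$ at which it is already a $\bb{P}_\xi$-name. At the even stage, $\dot{A}_\xi$ names $\dot{X}\cup S^\lambda_{\geq\rho}$ if this set is thin, and $S^\lambda_{\geq\rho}$ otherwise. At the odd stage, $\dot{T}_\xi$ names $\dot{X}$ if this set reflects nowhere, and $\emptyset$ otherwise.

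We next define the reserve forcings. Let $F$ be either empty or of the form $\{\zeta\}$ for an even $\zeta<\lambda^+$. A condition in $\bb{P}^F_\eta$ is a pair $(p,u)$ such that:
\begin{itemize}
\item $p\in\bb{P}_\eta$, and $\dom(u)$ is the set of even elements of $\dom(p)\setminus F$;
\item each $u(\xi)$ is a closed, possibly empty, subset of $\dom(p(\xi))$ on which $p(\xi)$ is zero.
\end{itemize}
The order is again coordinatewise end-extension. Thus $\bb{P}^F_\eta$ also destroys the stationarity of each $S_\xi$ with $\xi\notin F$. The map $(p,u)\mapsto p$ and the restriction maps $\bb{P}^F_\eta\to\bb{P}^F_\xi$ are projections. In particular, if $(p,u)$ forces a statement about the $\bb{P}_\eta$-extension, then $p$ already forces it. Note that $\bb{P}^{\{\zeta\}}_\eta=\bb{P}^\emptyset_\eta$ for $\eta\leq\zeta$.

The proof of clause (1) below follows \cite[Section 3]{lh}.

\begin{lemma}\label{key}
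For all $\eta<\lambda^+$ and all $F$ as above:
\begin{enumerate}
\item $\bb{P}^F_\eta$ has a dense $\lambda$-strategically closed subset, which is $\lambda$-directed closed if $F=\emptyset$.
\item If $F=\{\zeta\}$ and $\zeta<\eta$, then $\bb{P}^F_\eta$ forces that $S_\zeta$ is stationary.
\item $\bb{P}^F_\eta$ forces $\Refl(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $\eta$, for all $F$ at once. For odd $\xi<\eta$, clause (3) at $\xi$ shows that $\bb{P}^F_\xi$ forces $\dot{T}_\xi$ to be non-stationary. Fix a $\bb{P}^F_\xi$-name $\dot{C}^F_\xi$ for a club disjoint from it. We keep the same names throughout the induction, and take $\dot{C}^{\{\zeta\}}_\xi=\dot{C}^\emptyset_\xi$ for $\xi<\zeta$.

Call $r=(p,u)\in\bb{P}^F_\eta$ \emph{sealed} if, for every $\xi\in\dom(p)$:
\begin{itemize}
\item if $\xi$ is odd, then $p(\xi)\neq\emptyset$ and $r\res\xi$ forces that the top of $p(\xi)$ is in $\dot{C}^F_\xi$;
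\item if $\xi$ is even and $\xi\notin F$, then the top of $p(\xi)$ is in $u(\xi)$;
\item if $\xi\in F$, then $p(\xi)$ is zero at its top.
\end{itemize}
Let $g$ be a directed set of fewer than $\lambda$ sealed conditions. Define $\bigwedge g$ by taking unions on each coordinate. Where a union has no top, we add the supremum to the closed sets and give the functions the value $0$ there.

\begin{claim}\label{step}
Let $\xi\notin F$ be in the domain of $\bigwedge g$, and let $r\in\bb{P}^F_\xi$ extend $r'\res\xi$ for all $r'\in g$. Appending the $\xi$-th coordinate of $\bigwedge g$ to $r$ gives a condition that satisfies the sealing requirement at $\xi$.
\end{claim}

\begin{proof}
Only a newly added top $\gamma$ needs attention. If $\xi$ is even, the union of the sets $u(\xi)$ is a club in $\gamma$ on which the function is zero, so there is no reflection at $\gamma$. If $\xi$ is odd, then $r$ forces that $\gamma$ is a limit of elements of $\dot{C}^F_\xi$. Hence it forces $\gamma\in\dot{C}^F_\xi$ and $\gamma\notin\dot{T}_\xi$, and the latter is forced by its $\bb{P}_\xi$-part.
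\end{proof}

If $F=\emptyset$, it follows by induction on coordinates that $\bigwedge g$ is a sealed lower bound for $g$. If $F=\{\zeta\}$, the only possible obstruction is reflection at a newly added top on coordinate $\zeta$. This does not occur when $g$ is a decreasing sequence that is \emph{continuous}, meaning that $\bigwedge$ was taken at all earlier limit stages. For then the earlier tops on coordinate $\zeta$ form a club on which the function is zero. So II wins the game of length $\lambda$ on the sealed conditions by playing $\bigwedge$ at limits.

To finish (1), we show that every $r=(p,u)\in\bb{P}^F_\eta$ has a sealed extension. By induction, we may assume that $\dom(p)$ is cofinal in $\eta$. Suppose first that $\eta=\xi+1$. If $\xi$ is even, lengthen $p(\xi)$ by one zero and, if $\xi\notin F$, add the new top to $u(\xi)$. If $\xi$ is odd, extend $r\res\xi$ to force some $\gamma>\sup p(\xi)$ into $\dot{C}^F_\xi$, and add $\gamma$ to $p(\xi)$. In both cases, then seal the part below $\xi$.

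If $\eta$ is a limit, then $\cf(\eta)<\lambda$. Let $\langle\eta_i\mid i<\cf(\eta)\rangle$ be increasing, continuous, and cofinal in $\eta$. Build a continuous decreasing sequence of sealed conditions $r_i\leq r\res\eta_i$ in $\bb{P}^F_{\eta_i}$, taking $r_{i+1}$ below $r_i{}^\frown r\res[\eta_i,\eta_{i+1})$. Applying $\bigwedge$ to this sequence gives a sealed extension of $r$.

By (1) and Lemma \ref{base}, clause (3) holds for $F=\emptyset$. For the rest of the proof, let $F=\{\zeta\}$ with $\zeta<\eta$. We consider only conditions with $\zeta$ in their domain, and write $\hgt(r)$ for the top of the $\zeta$-th coordinate of $r$. Extending by zeros shows that conditions of arbitrarily large height are dense.

For (2), let $r_0$ be sealed and force that $\dot{C}$ is a club. Choose sealed $r_{k+1}\leq r_k$, for $k<\omega$, forcing some ordinal between $\hgt(r_k)$ and $\hgt(r_{k+1})$ into $\dot{C}$. Let $\gamma=\sup_k\hgt(r_k)$. Form $\bigwedge\{r_k\mid k<\omega\}$, but put the value $1$ at $\gamma$ on coordinate $\zeta$. Since $\cf(\gamma)=\omega$, Claim \ref{step} shows that this is a condition. It forces $\gamma\in\dot{C}\cap\dot{S}_\zeta$.

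It remains to prove (3). It suffices to consider stationary sets of a fixed cofinality $\tau$. There are two cases.

\textbf{Case 1: $\tau\geq\rho$.} Work in the extension by $\bb{P}^F_\eta$, and let $T\subseteq S^\lambda_\tau$ be stationary. By distributivity, $\bb{P}^\emptyset_\eta$ embeds densely in $\bb{P}^F_\eta*CU(\dot{S}_\zeta)$. So it is enough to show that $CU(S_\zeta)$ preserves the stationarity of $T$. Indeed, $T$ then reflects in the further extension, and reflection is downward absolute.

Let $t_0\in CU(S_\zeta)$ force that $\dot{C}$ is a club. Choose $X\prec(H(\chi),\in,\vartriangleleft)$ containing all relevant objects, such that $\gamma=X\cap\lambda$ is an approachable point of $T$. There is a club in $\gamma$ of order type $\tau$ whose proper initial segments lie in $X$. As $\gamma\in A_\zeta$, it has a subclub $c$ disjoint from $S_\zeta$. The proper initial segments of $c$ also lie in $X$, because $2^{<\tau}<\lambda$.

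Define $\langle t_i\mid i\leq\tau\rangle$ as follows. Given $t_i$, take the $\vartriangleleft$-least pair $(t,\alpha)$ such that $t\leq t_i$, $\alpha>\sup t_i$, and $t\Vdash\alpha\in\dot{C}$. Obtain $t_{i+1}$ by adding to $t$ the least element of $c$ above $\alpha$ and $\sup t$. At limits, add the supremum to the union. It lies in $c\cup\{\gamma\}$, and so is not in $S_\zeta$. For $i<\tau$, the sequence up to $i$ is definable from an initial segment of $c$, and therefore belongs to $X$. Hence $t_\tau$ has top $\gamma$ and forces $\gamma\in\dot{C}$.

\textbf{Case 2: $\tau<\rho$.} Let $H$ be $\bb{P}^\emptyset_\zeta$-generic over $V_1$, let $N=V_1[H]$, and let $A\in N$ be the value of $\dot{A}_\zeta$. Lemma \ref{base} applies to $N$. Let $\bb{X}$ be the quotient forcing, which consists of the sealed $r\in\bb{P}^F_\eta$ with $r\res\zeta\in H$.

If $g\subseteq\bb{X}$ is directed and of size less than $\lambda$, then $g\in V_1$, and $H$ contains a lower bound for $\{r\res\zeta\mid r\in g\}$. Any such bound extends $(\bigwedge g)\res\zeta$, so the latter is in $H$. Thus $\bb{X}$ is $\lambda$-strategically closed in $N$, by the same strategy as before. We also have the following.
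\begin{itemize}
\item[$(\dagger)$] If $g\subseteq\bb{X}$ is directed, $|g|<\lambda$, and $\hgt[g]$ is an unbounded subset of a limit ordinal $\beta\notin A$, then $g$ has a lower bound in $\bb{X}$.
\end{itemize}
To see this, replace $(\bigwedge g)\res\zeta$ by a sealed extension in $H$ that forces $\beta\notin\dot{A}_\zeta$. Coordinate $\zeta$ is then legal, and Claim \ref{step} handles the later coordinates.

Let $x\in\bb{X}$ force that $\dot{T}\subseteq S^\lambda_\tau$ is stationary, where $\dot{T}$ is a nice name. We find an extension of $x$ forcing that $\dot{T}$ reflects. By Lemma \ref{base}, in a $\rho$-strategically closed extension $N^*$ of $N$ there is $j:N\to M$ with critical point $\rho^+$, $j(\rho^+)>\lambda$, and $j\res\lambda\in M$. Then $H(\lambda^+)^N\subseteq M$, so $\bb{X}$, $\dot{T}$, and $A$ belong to $M$. In $M$, $\NR(\rho)$ holds by elementarity, $|\lambda|=\cf(\lambda)=\rho$, and $\bb{X}$ is a $\rho$-strategically closed poset of size $\rho$. Fix in $M$ an increasing, continuous, cofinal $e:\rho\to\lambda$.

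First, some $x'\leq x$ forces over $M$ that $\dot{T}$ is stationary. For let $Y$ be $\bb{X}$-generic over $N^*$ with $x\in Y$. The value of $\dot{T}$ is stationary in $N[Y]$, and $N^*[Y]$ is a $\rho$-strategically closed extension of $N[Y]$. By Lemma \ref{preserve}, the set is stationary in $N^*[Y]$, and hence in $M[Y]$.

Next we use the thinness of $A$. The ordinal $\delta=\sup j[\lambda]<j(\lambda)$ has cofinality $\rho$ in $M$, so $j(A)$ is not $2$-stationary in $\delta$. The map $j\circ e$ belongs to $M$ and is increasing, continuous, and cofinal in $\delta$. The preimage of $j(A)$ under it is $e^{-1}[A]$. By Lemma \ref{invariance}, $M$ contains a stationary $S\subseteq\rho$ that reflects at no point of $e^{-1}[A]$.

Apply $\NR(\rho)$ in $M$ to $\bb{X}$, $S$, $x'$, a name for $e^{-1}[\dot{T}]$, and the function
\[
h(y)=\min\{i<\rho\mid \hgt(y)<e(i)\}.
\]
We obtain $i^*<\rho$ and a directed set $g$. Let $\beta=e(i^*)$. Since $S$ reflects at $i^*$, we have $\beta\notin A$. Also $\hgt[g]$ is an unbounded subset of $\beta$, and $\dot{T}^g$ reflects at $\beta$ in $M$. As $|g|<\rho$, we have $g\in N$. Every club of $\beta$ from $N$ belongs to $M$, so $\dot{T}^g$ reflects at $\beta$ in $N$. By $(\dagger)$, $g$ has a lower bound. It extends $x$ and forces $\dot{T}^g\subseteq\dot{T}$. Since $\bb{X}$ adds no subsets of $\beta$, it forces that $\dot{T}$ reflects at $\beta$.
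\end{proof}

Let $W$ be an extension of $V_1$ by $\bb{P}$. By the chain condition, every sequence of at most $\lambda$ ordinals in $W$ appears at a bounded stage. By Lemma \ref{key}(1), $\bb{P}$ is therefore $\lambda$-distributive. So it preserves cardinals and, by counting names, GCH. If $T\subseteq\lambda$ reflects nowhere in $W$, then $T=T_\xi$ for some odd $\xi$, and $T$ is non-stationary. This proves clause (1) of the theorem.

For clause (2), suppose that $A\subseteq\lambda$ is in $W$ and is not $2$-stationary in any $\alpha\in S^\lambda_\rho$. Then $A\cup S^\lambda_{\geq\rho}$ is thin, so it equals $A_\zeta$ for some even $\zeta$. The set $S_\zeta$ reflects at no point of $A$. By Lemma \ref{key}(2), it is stationary in the extension by $\bb{P}_\eta$ whenever $\zeta<\eta<\lambda^+$, and hence it is stationary in $W$. Thus $A$ is not $2$-stationary in $\lambda$.
\end{proof}

\section{Limitations below $\aleph_{\omega^2}$}\label{zfcsect}

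If $\theta$ is regular, then $S^{\theta^+}_\theta$ does not reflect. So the only regular cardinals below $\aleph_{\omega^2}$ that can be $2$-stationary are the $\aleph_{\omega\cdot n+1}$ with $0<n<\omega$. Together with Lemma \ref{invariance}, the next two results therefore give part (2) of Theorem \ref{summary}. The first also explains why bounded stationary reflection had to enter the construction.

\begin{proposition}
Suppose that $0<n<\omega$ and $\lambda=\aleph_{\omega\cdot n+1}$ is $3$-stationary. Then $n\geq 2$, and some stationary subset of $\lambda$ reflects at no point of cofinality at least $\nu=\aleph_{\omega\cdot(n-1)+1}$.
\end{proposition}

\begin{proof}
There is a $2$-stationary ordinal below $\lambda$, so $n\geq 2$. Every such ordinal has cofinality at most $\nu$, and hence contains a club disjoint from $S^\lambda_{\geq\nu}$. So $S^\lambda_{\geq\nu}$ is not $2$-stationary in any ordinal below $\lambda$. As $\lambda$ is $3$-stationary, this set is not $2$-stationary in $\lambda$.
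\end{proof}

\begin{theorem}
If a regular cardinal $\lambda$ is $4$-stationary, then there are infinitely many $2$-stationary regular cardinals below $\lambda$.
\end{theorem}

\begin{proof}
Suppose not, and let $R$ be the set of $2$-stationary ordinals below $\lambda$. Only finitely many cofinalities occur in $R$.

\begin{claim}\label{remove}
If $\alpha\leq\lambda$ and $S\cup R$ is $2$-stationary in $\alpha$, then so is $S$.
\end{claim}

\begin{proof}
Suppose that $T_0\subseteq\alpha$ is stationary and reflects at no point of $S\cap\alpha$. Let $T_{k+1}$ be the set of $\beta\in(S\cup R)\cap\alpha$ at which $T_k$ reflects. Each $T_{k+1}$ is stationary, as one sees by reflecting $T_k\cap C$ for clubs $C$. Each consists of reflection points of $T_0$, and so is contained in $R$. If $\beta\in T_{k+1}$, then $T_k$ contains a point of cofinality less than $\cf(\beta)$. Thus the least cofinality occurring in $T_k$ increases strictly with $k$, which is impossible.
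\end{proof}

Let $B_k$ be the set of $\alpha\in R$ such that there are at least $k$ regular $2$-stationary cardinals below $\cf(\alpha)$. We show by induction on $k$ that every set $S$ that is $2$-stationary in $\lambda$ is $2$-stationary in some point of $B_k$. Since $B_k$ is empty for large $k$, this is a contradiction.

The case $k=0$ holds because $\lambda$ is $3$-stationary. Assume the statement for $k$, and let $S$ be given. By Claim \ref{remove}, $S\setminus R$ is $2$-stationary in $\lambda$. By the induction hypothesis, $A=(S\setminus R)\cup B_k$ is then $3$-stationary in $\lambda$. So $A$ is $3$-stationary in some $\alpha<\lambda$. As $A\subseteq S\cup R$, Claim \ref{remove} shows that $S$ is $2$-stationary in $\alpha$.

Let $C$ be a club in $\alpha$ of order type $\cf(\alpha)$. Then $C$ is $2$-stationary in $\alpha$, and hence in some $\beta\in A\cap\alpha$. We have $\beta\in A\cap R=B_k$ and $\cf(\beta)<\cf(\alpha)$. Therefore $\alpha\in B_{k+1}$.
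\end{proof}

\section{Questions}

Our results do not decide what happens at $\aleph_{\omega^2+1}$ and beyond for $n\geq4$.

\begin{question}
Can $\aleph_{\omega^2+1}$ be $4$-stationary? Can a successor cardinal be $n$-stationary for every $n<\omega$?
\end{question}

In the models of Theorem \ref{main}, there are two stationary subsets of $\lambda$ with no common reflection point, namely $S^\lambda_{\geq\rho}$ and any $S_\zeta$. So these models do not address the simultaneous version of the hierarchy from \cite{bagaria}.

\begin{question}
Can a successor cardinal be $3$-simultaneously-stationary?
\end{question}

\begin{question}
What is the consistency strength of the existence of a $3$-stationary successor cardinal?
\end{question}

\end{document}
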